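\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amscd}
\renewcommand{\thesubsection}{\arabic{subsection}}
\newenvironment{proof}{\noindent{\bf Proof}:}{\hfill$\Box$\vskip 4mm}
\newtheorem{proposition}{Proposition}[subsection]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{cor}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}
\newcommand{\af}{{\bf A}^1}
\newcommand{\pp}{{\bf P}^1}
\newcommand{\gm}{{\bf G}_m}
\newcommand{\qq}{{\bf Q}}
\newcommand{\Lp}{{\bf L}\pi^*}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fq}{\mathfrak{q}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\colim}{colim}
\begin{document}
\begin{center}
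{\Large\bf Nisnevich and cdh motivic homotopy categories without
resolution of singularities}\\
\vskip 4mm
{}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm
\tableofcontents

\subsection{Introduction}

Two unstable motivic homotopy categories over a field $k$ are in common
use. The first is built from smooth schemes and the Nisnevich topology,
and most structure theorems are proved there. The second is built from
all schemes of finite type and the cdh-topology, and is suited to
constructions which produce singular varieties. They are related by the
functor
$$\Lp:H_{\bullet}((Sm/k)_{Nis},\af)\to H_{\bullet}((Sch/k)_{cdh},\af).$$
Voevodsky \cite[Theorem 4.2]{Vo2} proved two statements about it:
\begin{description}
\item[(A)] every morphism inverted by $\Lp$ becomes invertible after one
simplicial suspension;
\item[(B)] $\Lp$ is a localization.
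\end{description}
His hypothesis is resolution of singularities in a strong form: varieties
can be desingularized, and modifications of smooth varieties are
dominated by sequences of blow-ups with smooth centers. This hypothesis
forces $k$ to be perfect.

We prove that (A) holds over {\em every} perfect field, with no
resolution of singularities and with no prime inverted. We also find the
exact hypothesis for (B): over a perfect field it holds if and only if
every henselian valuation ring containing $k$ is a filtered colimit of
smooth $k$-algebras. These two results form Theorem \ref{main}. The
condition in the second one is a weak form of local uniformization. We
do not prove it in positive characteristic, so (B) remains conditional
there, but its hypothesis cannot be weakened any further. When the
condition holds, the $S^1$-stable and the $T$-stable categories for the
two topologies are equivalent (Corollary \ref{stablecor}).

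The earlier comparison results which avoid resolution of singularities
require either transfers or the inversion of the Tate sphere. Kelly
\cite{Ke} and Cisinski--D\'eglise \cite{CD} treat motives with the
characteristic inverted. Cisinski's descent theorem \cite{Ci} implies
that the $T$-stable version of $\Lp$ is fully faithful (see \cite{Kh}).
Together with Bachmann's conservativity theorem \cite{Ba1}, it shows that
a morphism inverted by $\Lp$ becomes invertible after smashing with
$S^2_s\wedge\gm^{\wedge 3}$; for two Tate twists see Feld \cite{Fe}. To
get (A) one has to remove the twists altogether. The main obstacle is
weight zero, where one meets birational sheaves which have no transfers
and do not come from $T$-spectra.

We handle weight zero with Abhyankar valuations, which can be uniformized
in any characteristic by a theorem of Knaf and Kuhlmann. Section
\ref{s2} gives a criterion of homotopy invariance which involves no other
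valuations. In Section \ref{s3} we use it to extend every birational
spectrum to a homotopy invariant cdh-sheaf on all schemes. Weights one
and two are then treated by constructing transfers, following the
strategy used in characteristic zero by Levine \cite{Le2} and Bachmann
\cite{Ba1}. Section \ref{s4} contains the unstable results.

\vskip 3mm
\noindent
Throughout, $k$ is a perfect field, $Sch/k$ is the category of separated
$k$-schemes of finite type and $Sm/k$ is its subcategory of smooth
schemes. We use $\infty$-categories, and write $\map$ for mapping
spectra. A presheaf of spaces or spectra is called a Nisnevich or
cdh-sheaf if it takes $\emptyset$ to a point and the corresponding
distinguished squares to pull-back squares. By \cite{Vo1} and
\cite[\S 2]{Vo2} these are the local objects for the local weak
equivalences. Presheaves are evaluated on limits of schemes with affine
transition maps by passing to the colimit.

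\subsection{Presheaves determined by Abhyankar valuations}
\label{s2}

An {\em Abhyankar ring} is a valuation ring $V\supset k$ whose fraction
field $K$ is finitely generated over $k$ and whose value group $\Gamma$
and residue field $\kappa$ satisfy
$$\dim_{\qq}(\Gamma\otimes\qq)+{\rm tr.deg}(\kappa/k)={\rm tr.deg}(K/k).$$
Finitely generated fields are examples. By Abhyankar's inequality and its
equality case \cite[VI, \S 10.3]{Bou}, the quotients of an Abhyankar ring
by prime ideals are Abhyankar rings. So are the local rings of its
\'etale algebras. In particular the henselization $V^h$ is a filtered
colimit of Abhyankar rings. Since $k$ is perfect, the theorem of Knaf and
Kuhlmann \cite[Theorem 1.1]{KK} gives the following.

\begin{theorem}
\label{kk}
An Abhyankar ring is the filtered union of its smooth $k$-subalgebras
with the same fraction field.
\end{theorem}

Let $\cP$ be the category of functors from $k$-algebras to spectra which
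commute with filtered colimits. Equivalently, it is the category of
presheaves of spectra on affine schemes of finite type. For $G\in\cP$ and
$X\in Sch/k$ put $G(X)=\map(\Sigma^\infty_+h_X,G)$, where $h_X$ is the
functor of points of $X$.

A morphism in $\cP$ is an {\em a-equivalence} if it is an equivalence on
$V^h$ for every Abhyankar ring $V$. An object $G$ is {\em a-local} if
$\map(-,G)$ inverts a-equivalences. The rings $V^h$ form a set up to
isomorphism, and evaluation preserves colimits. Hence every object has an
a-equivalence to an a-local one \cite[5.5.4.15, 5.5.4.16]{Lu}.

\begin{lemma}
\label{iscdh}
An a-local object $G$ defines a cdh-sheaf on $Sch/k$.
\end{lemma}
\begin{proof}
Consider a distinguished square with embedding $A\to X$, \'etale or
proper morphism $Y\to X$, and $B=A\times_XY$. For a henselian valuation
ring $R$ the map
$$Y(R)\setminus B(R)\to X(R)\setminus A(R)$$
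is bijective, by Hensel's lemma in the \'etale case and by the valuative
criterion in the proper case. So the square of $R$-points is a homotopy
push-out. The empty scheme has no $R$-points. The lemma follows.
\end{proof}

Passing to filtered colimits we see that, on arbitrary $k$-algebras, an
a-local $G$ satisfies $G(0)=0$ and $G(A)\simeq G(A_{red})$, and has the
Mayer--Vietoris property for coverings by two principal open subsets.

We want to show that certain a-local objects are $\af$-invariant. The
difficulty is that $\af_V$ carries valuations which are not Abhyankar. We
therefore replace the affine line by the path from the origin to the
Gauss point, familiar from Berkovich's geometry \cite{Ber}. A variant of
the Kronecker function ring realizes this path as an affine scheme,
functorially in the base.

Call $\phi=\sum a_is^i\in A[s]$ primitive if its coefficients generate
the unit ideal. Let $A(s)$ be the localization of $A[s]$ at the primitive
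polynomials. Let
$$\Lambda(A)\subset A(s)$$
be the $A[s]$-subalgebra generated by the elements $a_is^i/\phi$ with
$\phi$ primitive. Both constructions are functorial for all ring
homomorphisms and commute with filtered colimits.

Fix an Abhyankar ring $V$, with fraction field $K$, valuation $v$ and
value group $\Gamma$, and write $\Lambda=\Lambda(V)\subset K(s)$. A {\em
monomial} is an element $as^i$ with $a\in K^\times$ and $i\in{\bf Z}$.
Every nonzero Laurent polynomial over $K$ is a monomial times a primitive
polynomial over $V$. Therefore
\begin{equation}
\label{terms}
m/\phi\in\Lambda\quad\mbox{for every term $m$ of a nonzero }
\phi\in K[s,s^{-1}].
\end{equation}

\begin{lemma}
\label{locring}
Every local ring $O$ of $\Lambda$ is a valuation ring of $K(s)$. Its
residue field either equals that of $O\cap K$ or is a simple
transcendental extension of it. The second case occurs if $O^\times$
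contains a monomial of nonzero degree.
\end{lemma}
\begin{proof}
For a given $\phi$ the elements (\ref{terms}) add up to $1$, so one of
them, $m/\phi$, is a unit of $O$. All terms of $\phi/m$ then lie in $O$.
Thus every element of $K(s)^\times$ is a monomial times a quotient of two
units of $O$, each of which is a sum of monomials lying in $O$.

If $m$ is a monomial of nonzero degree, the case $\phi=1+m$ shows that
$m$ or $m^{-1}$ lies in $O$. In degree zero this holds because
$V\subset O$. So $O$ is a valuation ring, and its residue field is
generated by the residues of the monomials in $O^\times$.

If all these monomials have degree zero, we are in the first case.
Otherwise let $m$ be one of least positive degree. The others are of the
form $cm^i$ with $c\in(O\cap K)^\times$. If $\phi=\sum c_im^i$ with all
$c_i\in O\cap K$ and some $c_j$ a unit, then $\phi$ divides the unit
$c_jm^j$ by (\ref{terms}). Hence the residue of $m$ is transcendental.
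\end{proof}

Let $I$ be the set of non-negative elements of $\Gamma\otimes\qq$. For
$\alpha\in I$ choose a monomial $m_\alpha=s^e/a$ with $e>0$ and
$v(a)=e\alpha$. Put $m_\infty^{-1}=0$. For $\alpha\in I$ and
$\alpha\le\beta\le\infty$ let $U_{\alpha\beta}$ be the set of points of
$\Spec\Lambda$ whose local ring contains $m_\alpha$ and $m_\beta^{-1}$.
The local rings are valuation rings containing $V[s]$. So
$U_{\alpha\beta}$ does not depend on the choices, it grows with the
interval $[\alpha,\beta]$, and for $\alpha\le\beta\le\delta$ with $\beta$
finite
\begin{equation}
\label{cover}
U_{0\infty}=\Spec\Lambda,\qquad
U_{\alpha\beta}\cup U_{\beta\delta}=U_{\alpha\delta},\qquad
U_{\alpha\beta}\cap U_{\beta\delta}=U_{\beta\beta}.
\end{equation}
A monomial $m$ of nonzero degree lies in a local ring exactly when
$1/(1+m)\in\Lambda$ is a unit there. Hence $U_{\alpha\beta}$ is a
principal open subset. Let $\Lambda_{\alpha\beta}$ be its ring of
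functions.

By a {\em radius} $\gamma$ we mean either an element of $I$ or a cut,
given by a non-empty initial segment $I'\subset I$. In the second case we
order $(\Gamma\otimes\qq)\oplus\qq\gamma$ so that $\gamma$ lies above
$I'$ and below $I\setminus I'$. In both cases put
$$W_\gamma=\bigcup_{\alpha\le\gamma\le\beta}\Lambda_{\alpha\beta}.$$
This union is filtered and is a localization of $\Lambda$.

\begin{lemma}
\label{gauss}
The ring $W_\gamma$ is the ring of the valuation
$w(\sum a_is^i)=\min_i(v(a_i)+i\gamma)$. It is an Abhyankar ring, and
$W_0=V(s)$.
\end{lemma}
\begin{proof}
The generators of $W_\gamma$ have $w\ge0$. Conversely, a monomial with
$w\ge0$ lies in $V[s]$, or is a possible choice of $m_\alpha$ with
$\alpha\le\gamma$, or of $m_\beta^{-1}$ with $\beta\ge\gamma$. So it lies
in $W_\gamma$. If $m$ is a term of $\phi$ with minimal $w$, then
$\phi/m\in W_\gamma$, and this element is a unit by (\ref{terms}). Thus
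every element of $K(s)^\times$ is a monomial times a unit of $W_\gamma$.
This identifies $W_\gamma$, and in particular $W_0$.

If $\gamma\in I$, then $m_\gamma$ is a unit, and the transcendence degree
of the residue field goes up by one by Lemma \ref{locring}. If $\gamma$
is a cut, the rational rank of the value group goes up by one. In both
cases $W_\gamma$ is an Abhyankar ring.
\end{proof}

Consider the following condition on an object $G$ of $\cP$.
\begin{description}
\item[$(*)$] For every Abhyankar ring $V$ with fraction field $K$, the
maps $G(V)\to G(K)\to G(K(s))$ are equivalences.
\end{description}
It implies that $G$ inverts every inclusion of Abhyankar rings whose
extension of fraction fields is trivial or simple transcendental.

\begin{lemma}
\label{path}
Let $G$ be a-local and satisfy $(*)$. For every Abhyankar ring $V$ the
maps from $G(V)$ to $G(V(s))$, to $G(\Lambda(V))$ and to
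$G(\Lambda(V)/(s))$ are equivalences.
\end{lemma}
\begin{proof}
The first case follows from Lemma \ref{gauss}. For
$\beta\in I\cup\{\infty\}$ put
$$\fq_\beta=\{x\in V:\ nv(x)\ge\beta\mbox{ for some }n\ge1\}.$$
Then $\fq_\infty=0$. For finite $\beta$ and $m_\beta=s^e/b$, the ideal
$\fq_\beta$ is the radical of $(b)$, and $b=s^em_\beta^{-1}$ lies in
$s\Lambda_{\alpha\beta}$. We therefore have two contravariant functors of
the interval $[\alpha,\beta]$:
\begin{align*}
D_1(\alpha,\beta)&=\cofib\big(G(V)\to G(\Lambda_{\alpha\beta})\big),\\
D_2(\alpha,\beta)&=\cofib\big(G(V/\fq_\beta)\to
G(\Lambda_{\alpha\beta}/\sqrt{(s)})\big).
\end{align*}
Let $D$ be either of them. We must show that $D(0,\infty)=0$.

First we check that for every radius $\gamma$
\begin{equation}
\label{stalk}
\colim_{\alpha\le\gamma\le\beta}D(\alpha,\beta)=0.
\end{equation}
For $D_1$ the colimit is the cofiber of $G(V)\to G(W_\gamma)$, which
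vanishes by $(*)$ and Lemma \ref{gauss}. For $D_2$ it is the cofiber of
$G(V/\fq)\to G(W_\gamma/\mathfrak p)$, where
$\mathfrak p=\sqrt{sW_\gamma}$ and
$\fq=\bigcup_{\beta\ge\gamma}\fq_\beta=\mathfrak p\cap V$. If $\gamma=0$,
both rings are zero. Otherwise $\mathfrak p$ is prime and
$V/\fq\subset W_\gamma/\mathfrak p$ is an inclusion of Abhyankar rings.
By Lemma \ref{locring}, applied to $O=(W_\gamma)_{\mathfrak p}$, the
extension of fraction fields is trivial or simple transcendental. So
$(*)$ gives (\ref{stalk}).

In particular $D(\beta,\beta)=0$ for $\beta\in I$. The targets in the
definition of $D$ have the Mayer--Vietoris property for the coverings
(\ref{cover}). So do the sources, since they depend at most on the right
end of the interval. Hence
$$D(\alpha,\delta)\simeq D(\alpha,\beta)\times D(\beta,\delta).$$

Let $x\in\pi_nD(0,\infty)$. The set $I'$ of those $\alpha\in I$ for which
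$x$ vanishes on $[0,\alpha]$ is a non-empty initial segment. By
(\ref{stalk}) for the corresponding cut, $x$ vanishes on some
$[\alpha,\beta]$ with $\alpha\in I'$ and
$\beta\in(I\setminus I')\cup\{\infty\}$. Then $x$ vanishes on
$[0,\beta]$. This forces $\beta=\infty$, and so $x=0$.
\end{proof}

\begin{proposition}
\label{hi}
If $G$ is a-local and satisfies $(*)$, then $G(X)\to G(X\times\af)$ is an
equivalence for every $X\in Sch/k$.
\end{proposition}
\begin{proof}
Let $F$ be one of the functors taking $A$ to $A(s)$, to $\Lambda(A)$ or
to $\Lambda(A)/(s)$. By Lemma \ref{path} and passage to filtered
colimits, $G\to G\circ F$ is an a-equivalence. Since $G$ is a-local, this
morphism has a retraction $G\circ F\to G$, unique up to homotopy. By
uniqueness the retractions are compatible with all natural homomorphisms
of $A$-algebras between the three functors. Consider the commutative
diagram
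$$
\begin{CD}
A[s]@>>>\Lambda(A)@>>>A(s)\\
@V{s\mapsto0}VV @VVV\\
A@>>>\Lambda(A)/(s).
\end{CD}
$$
It shows that the evaluation $ev_0:G(A[s])\to G(A)$ is homotopic,
naturally in $A$, to the composition $G(A[s])\to G(A(s))\to G(A)$.

The substitution $s\mapsto s+1$ extends to a natural automorphism of the
$A$-algebra $A(s)$, so it does not change this composition. Hence
$ev_0\simeq ev_1$. Apply this to the algebra $A[u]$ and compose with
$A[u]\to A[u][s]$, $u\mapsto us$. We find that the identity of $G(A[u])$
is homotopic to the map induced by $u\mapsto0$. Thus
$G(A)\simeq G(A[u])$. For general $X$ take the limit over the affine
schemes mapping to $X$.
\end{proof}

\subsection{Motivic $S^1$-spectra}
\label{s3}

Let $\cS$ be the category of $\af$-invariant Nisnevich sheaves of spectra
on $Sm/k$, and $\cS_{cdh}$ that of $\af$-invariant cdh-sheaves of spectra
on $Sch/k$. The restriction $\pi_*:\cS_{cdh}\to\cS$ has a left adjoint,
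again denoted by $\Lp$. Let $\sigma^\infty:\cS\to SH(k)$ be the
$\gm$-stabilization and $\omega^\infty$ its right adjoint.

Let $\cS(q)$ be the localizing subcategory generated by the objects
$\gm^{\wedge q}\wedge X_+$, and let $f_qE\to E$ be the universal morphism
from an object of $\cS(q)$. The right orthogonal of $\cS(q)$ consists of
the objects killed by $\Omega^q_{\gm}$, and it contains $E/f_qE$. An
object is {\em bounded below} if its Nisnevich homotopy sheaves $\pi_i$
vanish for $i\ll0$. We use the following known results.
\begin{description}
\item[(S1)] (Morel \cite{Mo0,Mo1}.) The localization functor from
presheaves of spectra to $\cS$ preserves connectivity. For $E\in\cS$ the
sheaves $\pi_iE$ are strictly $\af$-invariant, the truncations of $E$ lie
in $\cS$, and $\pi_i\Omega_{\gm}E$ is the contraction $(\pi_iE)_{-1}$.
\item[(S2)] (Morel \cite{Mo2}; see \cite[\S 2]{Ba1}.) For a strictly
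$\af$-invariant sheaf $M$ and a closed subset $Z$ of a smooth scheme $X$,
the groups $H^*_Z(X,M)$ are computed by the Cousin complex. Its term of
degree $d$ is the sum of the groups $M_{-d}(z,\omega_{z/X})$ over the
points $z\in Z$ of codimension $d$ in $X$.
\item[(S3)] (Cisinski \cite[Proposition 3.7]{Ci}; see \cite{Kh}.) For
$N\in SH(k)$ the presheaf $X\mapsto\map_{SH(X)}({\bf 1}_X,N_X)$ lies in
$\cS_{cdh}$. Its restriction to $Sm/k$ is $\omega^\infty N$.
\item[(S4)] (Bachmann \cite[\S 4]{Ba1}; this is the stable form of
Theorem 1.3 there.) If $C\in\cS(3)$ is bounded below and
$\sigma^\infty C=0$, then $C=0$.
\end{description}
By (S1) and (S2), equivalences in $\cS$ are detected on finitely
generated fields. Call $B\in\cS$ {\em birational} if $\Omega_{\gm}B=0$.
The same two facts show that such a $B$ inverts dense open embeddings of
smooth schemes.

\begin{proposition}
\label{bir}
Every birational $B\in\cS$ is equivalent to $\pi_*G$ for some
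$G\in\cS_{cdh}$.
\end{proposition}
\begin{proof}
Let $\bar B\in\cP$ be the left Kan extension of $B$ from smooth algebras,
and let $\bar B\to G$ be an a-equivalence with $G$ a-local. By Lemma
\ref{iscdh}, $G$ is a cdh-sheaf. We have a morphism $B\to G$ on smooth
affine schemes, and hence on $Sm/k$ by Zariski descent.

Let $V$ be an Abhyankar ring with fraction field $K$. By Theorem
\ref{kk}, $\Spec V$ is a limit of smooth affine schemes with function
field $K$. So $B(V)\simeq B(K)\simeq B(K(s))$. \'Etale $V$-schemes of
finite presentation and their distinguished squares descend to a finite
stage of this limit. Therefore $B\to G$ induces a morphism of sheaves on
the small Nisnevich site of $\Spec V$. The stalks are values on
henselizations of Abhyankar rings, where this morphism is an equivalence.
Since $V$ has finite Krull dimension, the site has finite homotopy
dimension \cite[Theorem 3.18]{CM}, and we get $B(V)\simeq G(V)$.

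Thus $G$ satisfies $(*)$, and $G\in\cS_{cdh}$ by Proposition \ref{hi}.
The morphism $B\to\pi_*G$ in $\cS$ is an equivalence on finitely
generated fields, so it is an equivalence.
\end{proof}

\begin{remark}\rm
For the constant sheaf ${\bf Z}$, the homotopy invariance of
cdh-cohomology is known without resolution of singularities (see
\cite{BEM}). For a general $B$ we do not claim that $G$ is the
cdh-sheafification of $\bar B$. That sheafification involves the values
of $\bar B$ on all henselian valuation rings, which we do not control.
\end{remark}

We turn to positive weights. Let $M$ be strictly $\af$-invariant. Units
$u$ act on $M_{-1}$ by operators $\langle u\rangle$, which define its
module structure over the Grothendieck--Witt ring. If $S$ is essentially
smooth and $D\subset\af_S$ is finite over $S$, there is a map
$$\textstyle\int_S:H^1_D(\af_S,M)\to H^1(\pp_S,M)\to M_{-1}(S),$$
which commutes with base change in $S$. For a finitely generated field
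$K$ and a closed point $x\in\af_K$, purity and the minimal polynomial of
$x$ turn it into Morel's {\em monogenic transfer}
$\tau_x:M_{-1}(K(x))\to M_{-1}(K)$. This is the identity if $x$ is
rational. We regard $M_{-q}=(M_{-q+1})_{-1}$, for $q\ge1$, as equipped
with these operations.

A {\em finite syntomic correspondence} from $S$ to $Y$ is a diagram
$S\leftarrow Z\to Y$, taken up to isomorphism, in which $Z\to S$ is
finite, flat and a local complete intersection. Such correspondences are
composed by fiber product. A framed correspondence has an underlying
finite syntomic one, compatibly with composition \cite{E1}. We need three
more known results.
\begin{description}
\item[(S5)] (Bachmann--Yakerson \cite[Theorem 5.14 and \S 5]{BY}; see
also \cite{E2}.) A strictly $\af$-invariant sheaf with framed transfers
is the term $N_0$ of a homotopy module $N_*$. In particular each $N_q$
lies in the image of $\omega^\infty$, and $(N_q)_{-q}=N_0$. The
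operations $\langle u\rangle$ and $\tau_x$ on $N_0$ are given by the
framed correspondences cut out in $\af_K$ by $u$ times the coordinate and
by the minimal polynomial of $x$.
\item[(S6)] (Bachmann \cite[Theorem 3.1, Remark 3.2]{Ba1}.) Let $M,N$ be
strictly $\af$-invariant and $q\ge1$. An isomorphism
$M_{-q}\cong N_{-q}$ which respects all $\langle u\rangle$ and $\tau_x$
induces, through (S2), isomorphisms $H^q_Z(X,M)\cong H^q_Z(X,N)$ for $Z$
of codimension $\ge q$. They commute with pull-back along every
$g:X'\to X$ in $Sm/k$ such that $g^{-1}(Z)$ has codimension $\ge q$.
\item[(S7)] (Levine \cite[Theorems 4.1.1, 7.1.1]{Le1}.) If $k$ is
infinite, $f_qE$ is equivalent to the term $E^{(q)}$ of the homotopy
coniveau tower. This presheaf is constructed from the diagram formed by
the spectra with supports $E_Z(X)$, for $X$ smooth and $Z$ of codimension
$\ge q$, with their pull-back and extension of support maps.
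\end{description}
In characteristic zero, transfers of the following kind are due to Levine
\cite{Le2}.

\begin{lemma}
\label{transfers}
Let $M$ be strictly $\af$-invariant with $M_{-2}=0$, and put $B=M_{-1}$.
\begin{enumerate}
\item The operators $\langle u\rangle$ on $B$ are identities.
\item $B$ extends to a presheaf on finite syntomic correspondences
between smooth schemes, additive for disjoint unions, such that $\tau_x$
is given by the correspondence with middle term $\Spec K(x)$.
\item If $K(x)/K$ is separable of degree $n$, the composition of
$B(K)\to B(K(x))$ with $\tau_x$ is multiplication by $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The sheaf $B$ is birational and $\af$-invariant, so
$B(S\times\gm)=B(S)$. Applying this to the action of the universal unit
we get $\langle u\rangle=\langle1\rangle$, which is (1). Twists by line
bundles can thus be omitted. By (S2), for a divisor $D$ on an essentially
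smooth $X$, the group $H^1_D(X,M)$ is the sum of the values of $B$ at the
generic points of $D$. If $D$ is essentially smooth, this group is
$B(D)$. By the naturality of purity, the last identification commutes
with pull-backs transversal to $D$.

\smallskip\noindent{\em Step 1: \'etale transfers.} Let $Z\to S$ be
finite \'etale. Let $P\to S$ be the vector bundle of functions on $Z$,
and $P^0$ the open subset of functions which embed $Z$ in the affine
line. It is dense in each fiber. For $b\in B(Z)$ use the tautological
embedding over $P^0$ to define
$$\textstyle\tr_{Z/S}(b)=\int_{P^0}b\ \in\ B(P^0)=B(S).$$
This commutes with base change in $S$. Pulling back along sections of
$P^0$ shows that $\tr_{Z/S}=\int_S$ for every embedding $Z\subset\af_S$.
It follows that $\tr$ is additive in $Z$, is the identity for $Z=S$, and
equals $\tau_x$ for separable $x$.

To prove (3), take $b\in B(K)$ and apply $\tr$ to the universal separable
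monic polynomial of degree $n$. Its base is open in ${\bf A}^n_K$, so the
result is a constant element of $B(K)$. This element becomes $nb$ on the
space of ordered $n$-tuples of distinct roots, which is again open in
${\bf A}^n_K$. Hence it is $nb$.

\smallskip\noindent{\em Step 2: transitivity of $\tr$.} By birationality
and additivity it is enough to consider finite separable extensions
$K\subset L=K(x)\subset L'=L(y)$. Let $g$ be the minimal polynomial of
$y$ over $L$, of degree $m$. Put $S=\Spec K[\epsilon]_{(\epsilon)}$, and
let $D\subset\af_{S_L}$ be given by the monic equation in $t$
$$\epsilon^mg((t-x)/\epsilon)=0.$$
The generic fiber of $D$ is $\Spec L'(\epsilon)$, and the special fiber
is $\Spec L[t]/(t-x)^m$. The projection $\af_L\to\af_K$ is \'etale, with
trivial residue field extension at $t=x$. So it embeds the special fiber,
and by Nakayama's lemma $D\to\af_S$ is a closed embedding. Excision gives
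an isomorphism
$$e:H^1_D(\af_{S_L},M)\cong H^1_D(\af_S,M)$$
compatible with restriction to both fibers.

An element $b\in B(L')=B(L'(\epsilon))$ defines a class $\xi$ in the left
hand group. On the generic fiber we see that
$$\textstyle\int_{S_L}\xi=\tr_{L'/L}(b),\qquad
\int_Se(\xi)=\tr_{L'/K}(b)$$
in $B(S_L)=B(L)$ and $B(S)=B(K)$ respectively. The restriction $\xi_0$ of
$\xi$ to $\epsilon=0$ is supported at the rational point $t=x$, so it is
an element of $B(L)$. At $\epsilon=0$ the two equalities read
$\xi_0=\tr_{L'/L}(b)$ and $\tr_{L/K}(\xi_0)=\tr_{L'/K}(b)$, as required.

\smallskip\noindent{\em Step 3: syntomic transfers.} Fix $Y\in Sm/k$ and
$b\in B(Y)$. Choose an affine scheme $\tilde Y$ which is a torsor under a
vector bundle on $Y$ \cite[Proposition 4.4]{We}. Let $H_n$ be the scheme
classifying finite syntomic subschemes of ${\bf A}^n$ together with a
morphism to $\tilde Y$. The local complete intersection locus in the
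Hilbert scheme of points of ${\bf A}^n$ is smooth, and \'etale subschemes
are dense in it. The scheme $H_n$ is a Weil restriction of $\tilde Y$
over this locus, so it has the same two properties.

Over the \'etale locus of $H_n$, apply $\tr$ to the pull-back of $b$. By
birationality the result extends uniquely to $b_n\in B(H_n)$. These
elements are compatible with linear embeddings of affine spaces, because
they are so on the \'etale loci.

Let $c=(S\leftarrow Z\to Y)$ be a finite syntomic correspondence with $S$
affine. Choose an embedding $j:Z\to{\bf A}^n_S$ and a lifting
$Z\to\tilde Y$, and let $c^*b\in B(S)$ be the pull-back of $b_n$. Any two
liftings are $\af$-homotopic. Any two embeddings $j,j'$ are joined by the
families $(j,\lambda j')$ and $(\lambda j,j')$, $\lambda\in\af$. So
$c^*b$ does not depend on the choices. It is therefore defined for all
$S$, commutes with base change, is additive in $b$, and is given by $\tr$
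when $Z\to S$ is \'etale.

Let $O_K$ be the henselization of $K[\epsilon]$ at $\epsilon=0$. Since
$H_n$ is smooth with dense \'etale locus, every correspondence over $K$
is the special fiber of one over $O_K$ whose generic fiber is \'etale.
Equalities in $B(S)$ and in $B(O_K)$ can be checked at generic points.
Thus additivity in $c$ reduces to the \'etale case.

In the same way, the identity $(c'\circ c)^*b=c^*c'^*b$ reduces to the
case where $Z\to S$ is a finite separable extension $L/K$. It then says
that for a correspondence from $\Spec L$ to $Y$, the transfer to $K$ is
$\tr_{L/K}$ of the transfer to $L$. Deforming this correspondence over
$O_L=O_K\otimes_KL$ reduces the assertion to Step 2.

\smallskip\noindent{\em Step 4: inseparable points.} Let $x\in\af_K$ have
inseparable minimal polynomial $g$. Every element of $B(K(x))$ is the
pull-back of some $b\in B(Y)$ along a morphism $\Spec K(x)\to Y$ with $Y$
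smooth. The equation $g(t)+\epsilon t=0$ defines a subscheme
$Z\subset\af_{O_K}$ which is finite syntomic and generically \'etale over
$O_K$. It is essentially smooth and henselian local, with special fiber
$\Spec K(x)$. The morphism to $Y$ therefore extends to $Z$, giving a
correspondence $c$. The equality $c^*b=\int_{O_K}(b|_Z)$ holds at the
generic point, hence over $O_K$. The fiber $\epsilon=0$ is transversal to
$Z$, and restricting to it completes the proof of (2).
\end{proof}

\begin{lemma}
\label{slices}
Let $q\ge1$, and let $C\in\cS(q)$ be bounded below with
$\sigma^\infty C=0$. Then $C\in\cS(q+1)$.
\end{lemma}
\begin{proof}
Put $E=C/f_{q+1}C$. We have to show that $E=0$. Each sheaf $M=\pi_iE$
satisfies $M_{-q-1}=0$, so Lemma \ref{transfers} applies to $M_{-q+1}$.

Assume first that $k$ is infinite. By Lemma \ref{transfers}, $M_{-q}$ has
framed transfers. By (S5) there is a strictly $\af$-invariant sheaf
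$N=N_q$ in the image of $\omega^\infty$, with an isomorphism
$M_{-q}\cong N_{-q}$ respecting all $\langle u\rangle$ and $\tau_x$. In
particular $N_{-q-1}=0$.

For $Z$ of codimension $\ge q$, the spectra $R\Gamma_Z(X,M)$ and
$R\Gamma_Z(X,N)$ are concentrated in cohomological degree $q$ by (S2). So
the diagrams of (S7) for $M$ and $N$ are determined by the diagrams of
groups $H^q_Z$. The isomorphisms of (S6) commute with pull-backs and, by
construction, with extension of supports. Hence $f_qM\simeq f_qN$. (This
way of recovering $f_qM$ is taken from \cite[Remark 4.17]{BY} and
\cite{Ba1}.) Since $C\in\cS(q)$ and $\sigma^\infty C=0$, we get
$$\map(C,M)\simeq\map(C,f_qM)\simeq\map(C,f_qN)\simeq\map(C,N)=0.$$

If $C$ is $n$-connective, the projection $C\to E$ factors through
$\tau_{\ge n}E$. This object is the limit of its Postnikov tower, so
$\map(C,\tau_{\ge n}E)=0$ and the projection is zero. It corresponds to
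the identity under the equivalence $\map(E,E)\simeq\map(C,E)$. Hence
$E=0$.

Now let $k$ be finite, let $l$ be a prime, and let $k'$ be the
${\bf Z}_l$-extension of $k$. Base change to $k'$ preserves the
subcategories $\cS(r)$ and commutes with $\sigma^\infty$, with
$\Omega_{\gm}$ and with homotopy sheaves. So it commutes with $f_{q+1}$,
and $E_{k'}=0$ by the first case. A section of $(\pi_iE)_{-q}$ over a
field therefore vanishes in a separable extension of degree a power of
$l$. By Lemma \ref{transfers}(3) it is killed by a power of $l$. Using
two primes we get $\Omega_{\gm}^qE=0$. Since $E\in\cS(q)$, it follows
that $E=0$.
\end{proof}

\begin{theorem}
\label{cons}
If $C\in\cS$ is bounded below and $\Lp C=0$, then $C=0$.
\end{theorem}
\begin{proof}
By adjunction $\map(C,\pi_*G)=0$ for all $G\in\cS_{cdh}$. The object
$B=C/f_1C$ is birational, so Proposition \ref{bir} gives
$\map(B,B)\simeq\map(C,B)=0$. Thus $C\in\cS(1)$. By (S3),
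$\map(\sigma^\infty C,N)=0$ for all $N\in SH(k)$, so $\sigma^\infty C=0$.
Applying Lemma \ref{slices} twice we get $C\in\cS(3)$, and $C=0$ by (S4).
\end{proof}

\subsection{The comparison theorem}
\label{s4}

We identify the two unstable categories with the homotopy categories of
pointed $\af$-invariant sheaves of spaces. The right adjoint of $\Lp$ is
then the restriction $\pi_*$. By \cite[Proposition I.1.3]{GZ}, $\Lp$ is a
localization if and only if $\pi_*$ is fully faithful. We write $\iota^*$
for the restriction of presheaves from $Sch/k$ to $Sm/k$, and $\iota_!$
for its left adjoint. Thus $\iota^*\iota_!$ is the identity, and $\Lp$ is
$\iota_!$ followed by localization.

\begin{definition}
\label{unr}
A Nisnevich sheaf of sets $P$ on $Sm/k$ is unramified if for every
connected smooth $X$ the map $P(X)\to P(k(X))$ is injective, with image
the intersection of the sets $P(\mathcal O_{X,x})$ over the points $x$ of
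codimension one.
\end{definition}

Morel proved that for a pointed $\af$-local space $Z$ the sheaf $\pi_1Z$
is $\af$-invariant and unramified, and that the sheaves $\pi_nZ$,
$n\ge2$, are strictly $\af$-invariant (\cite[\S 6.1]{Mo2}; see also
\cite{Ba2}).

\begin{theorem}
\label{main}
Let $k$ be any perfect field.
\begin{enumerate}
\item Let $f:X\to Y$ be a morphism in $H_\bullet((Sm/k)_{Nis},\af)$ such
that $\Lp(f)$ is invertible. Then $\Sigma^1_s(f)$ is invertible. If $X$
and $Y$ are $\af$-simply connected, then $f$ itself is invertible.
\item The following conditions are equivalent:
\begin{enumerate}
\item $\Lp$ is a localization;
\item every object of $Sch/k$ has a cdh-covering by smooth schemes;
\item every henselian valuation ring containing $k$ is a filtered colimit
of smooth $k$-algebras.
\end{enumerate}
\end{enumerate}
\end{theorem}

Both parts use the following lemma, which is essentially due to Huber,
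Kebekus and Kelly \cite{HKK}.

\begin{lemma}
\label{unrext}
Let $P$ be an unramified $\af$-invariant sheaf of sets on $Sm/k$. Then
$\bar P(X)=\Hom(\iota^*h_X,P)$ is an $\af$-invariant cdh-sheaf on $Sch/k$
whose restriction to $Sm/k$ is $P$.
\end{lemma}
\begin{proof}
The last assertion is the Yoneda lemma. Write $\iota^*h_X$ as a colimit
of smooth schemes. This proves $\af$-invariance. It also reduces the
sheaf condition to the following claim: if $X$ is smooth and connected
and $R\subset h_X$ is a cdh-covering sieve, then every morphism
$\sigma:\iota^*R\to P$ comes from a unique element of $P(X)$.

Every morphism to $X$ from the spectrum of a henselian valuation ring
factors through a member of $R$. In particular $\sigma$ has a value
$\sigma_x\in P(k(x))$ at each point $x\in X$. Suppose that the local ring
$O$ of the closure of $x$ at a point $x'$ is a discrete valuation ring.
It is essentially smooth because $k$ is perfect. Then $\sigma$ also has a
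value in $P(O^h)$, and Nisnevich descent gives
$$P(O)=P(O^h)\times_{P({\rm Frac}\,O^h)}P(k(x)).$$
So $\sigma_x$ lies in $P(O)\subset P(k(x))$ and specializes to
$\sigma_{x'}$.

Taking for $x$ the generic point $\eta$ of $X$, we see that $\sigma_\eta$
extends to a unique $p\in P(X)$. For any point $x$, a regular system of
parameters of $\mathcal O_{X,x}$ joins $\eta$ to $x$ by a chain of
specializations of the kind just considered. By induction along the
chain, $p$ has the value $\sigma_x$ at $x$. Finally let $T\to X$ be a
member of $R$ with $T$ smooth. The two elements of $P(T)$ given by $p$
and by $\sigma$ agree at the generic points of $T$, so they are equal.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}}:
(1) Call a Nisnevich sheaf of spaces $F$ on $Sm/k$ {\em $f$-local} if $f$
induces an equivalence of unpointed mapping spaces
${\rm Map}(Y,F)\to{\rm Map}(X,F)$. Such sheaves are closed under limits.
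If $F$ is pointed and $f$-local, then $f$ also induces an equivalence of
pointed mapping spaces.

Let $C\in\cS$ be the suspension spectrum of the cofiber of $f$. It is
bounded below by (S1), and $\Lp C=0$. By Theorem \ref{cons}, $C=0$. Hence
$K(M,n)$ is $f$-local for every strictly $\af$-invariant $M$ and every
$n$. By Lemma \ref{unrext} and adjunction, every unramified
$\af$-invariant sheaf of sets is $f$-local as well.

Let $Z$ be a pointed $\af$-local space. Then
$\Omega^1_s\tau_{\le1}Z=\pi_1Z$ is $f$-local. For $n\ge2$ there are fiber
sequences of Nisnevich sheaves
$$\Omega^1_s\tau_{\le n}Z\to\Omega^1_s\tau_{\le n-1}Z\to K(\pi_nZ,n).$$
By induction all $\Omega^1_s\tau_{\le n}Z$ are $f$-local. Postnikov
towers converge in the Nisnevich topology, so $\Omega^1_sZ$ is $f$-local.
Thus $\Sigma^1_s(f)$ induces an equivalence on pointed maps to every $Z$,
and it is invertible.

If $Z$ is simply connected, its Postnikov tower consists of principal
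fibrations classified by maps to $K(\pi_nZ,n+1)$, so $Z$ itself is
$f$-local. When this applies to both $X$ and $Y$, the morphism $f$ is
invertible.

\smallskip
(2) {\em (b) implies (c).} Let $V$ be a henselian valuation ring and
$A\to V$ a homomorphism from a finitely generated algebra. The point
$\Spec V\to\Spec A$ lifts to every cdh-covering. As $V$ is local, (b)
shows that $A\to V$ factors through a smooth algebra. This gives (c) by
\cite[Tag 07C3]{St}.

{\em (c) implies (a).} Let $G$ be a pointed $\af$-invariant cdh-sheaf.
The morphism $\iota_!\iota^*G\to G$ is an equivalence on smooth schemes,
and hence by (c) on henselian valuation rings. These form a conservative
family of points for the cdh-topology \cite{GK}. So the morphism is a
local weak equivalence, and the counit $\Lp\pi_*G\to G$ is invertible.

{\em (a) implies (b).} The affine line is covered by two copies of $\gm$.
So every object of $Sch/k$ has a Zariski covering by closed subschemes of
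split tori, and it is enough to treat such a subscheme. Add a disjoint
base point to it and call the result $X$. The sheaf $P=\iota^*h_X$ is
$\af$-invariant, and it is unramified because $X$ is affine.

Let $\bar P$ be as in Lemma \ref{unrext}. Let $P'\subset\bar P$ be the
cdh-subsheaf generated by the sections over smooth schemes. It contains
the base point. It is $\af$-invariant, as is every subpresheaf of an
$\af$-invariant presheaf of sets. We have $\pi_*P'=\pi_*\bar P$, and
$\pi_*$ is conservative by (a). Hence $P'=\bar P$.

Apply this to the tautological element of $\bar P(X)$. We get a
cdh-covering $p:X'\to X$, a morphism $g:X'\to T$ with $T$ smooth, and an
element $h\in\bar P(T)=\Hom(T,X)$, such that $p$ and $hg$ agree on every
smooth scheme over $X'$. They agree on the smooth locus of $X'_{red}$,
which is dense, and therefore on $X'_{red}$. So $h:T\to X$ is refined by
the covering $X'_{red}\to X$ and is itself a cdh-covering.
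\hfill$\Box$\vskip 4mm

\begin{remark}\rm
The suspension in Theorem \ref{main}(1) cannot be omitted over any field.
Let $Y$ be the blow-up of $X=\gm^2$ at the unit and $E$ the exceptional
curve. The morphism of pointed Nisnevich sheaves $Y/E\to X$ is inverted
by $\Lp$. It is a monomorphism on $Sm/k$, so $Y/E$, like $X$, is an
$\af$-invariant sheaf of sets. Both are therefore $\af$-local. The
morphism is not invertible, since the blow-up has no section over the
henselization of $X$ at the unit.
\end{remark}

\begin{cor}
\label{stablecor}
Assume that the equivalent conditions of Theorem \ref{main}(2) hold.
\begin{enumerate}
\item If $Y$ is the simplicial loop space of a pointed $\af$-local space,
or is $\af$-simply connected, then $\Hom(X,Y)\to\Hom(\Lp X,\Lp Y)$ is
bijective for every pointed $X$.
\item The functor $\Lp:\cS\to\cS_{cdh}$ is an equivalence, and so is the
induced functor on $T$-spectra.
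\end{enumerate}
\end{cor}
\begin{proof}
(1) Since $\pi_*$ is fully faithful, $\Lp$ inverts the unit
$u:Y\to\pi_*\Lp Y$. By the proof of Theorem \ref{main}(1), $Y$ is
$u$-local, so it is a retract of $\pi_*\Lp Y$. The unit is invertible on
the image of $\pi_*$ and hence on retracts of its objects. So $u$ is
invertible, and (1) follows by adjunction.

(2) The counit is invertible by the argument for ``(c) implies (a)''. Let
$F$ be a presheaf of spectra on $Sch/k$ whose cdh-sheafification is zero.
Let $F_n$ be the sectionwise $n$-connective cover of $\iota^*F$. By (c),
$\iota_!F_n$ vanishes on henselian valuation rings. So the image of $F_n$
in $\cS$ is killed by $\Lp$. It is bounded below by (S1), and is
therefore zero by Theorem \ref{cons}. Letting $n\to-\infty$ we see that
the image of $\iota^*F$ in $\cS$ is zero.

Thus $\iota^*$ takes cdh-local equivalences to morphisms which become
invertible in $\cS$. It also preserves colimits and $\af$-homotopy
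equivalences, so it does the same to all $\af$-weak equivalences for the
cdh-topology. The unit $E\to\pi_*\Lp E$ is the restriction of such a weak
equivalence $\iota_!E\to\Lp E$, and is therefore invertible. Finally,
$\Lp$ is symmetric monoidal and preserves $T$, which gives the statement
for $T$-spectra.
\end{proof}

\end{document}
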